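\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Existence and multiplicity results for critical $p$-Laplacian problems with a large parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Perera, Squassina and Yang gives solutions of the Brezis--Nirenberg problem for the $p$-Laplacian when $\lambda$ lies in an interval of fixed length to the left of an eigenvalue. In the plane we extend it to intervals of arbitrary length. As a consequence, for all $1<p<2$ and on every bounded Lipschitz domain, there are at least $c\,\lambda^{(2-p)/p^2}$ pairs of solutions for every sufficiently large $\lambda$. In every dimension $N>p$ we obtain solutions for a fixed proportion of each interval $(\Lambda,\Lambda+C\Lambda^{1-1/p})$ with $\Lambda$ large, and hence for a set of parameters of positive lower density. The proofs use minimax levels far above the compactness threshold.
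\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz domain, let $1<p<N$, and write $q=Np/(N-p)$ for the critical Sobolev exponent. We study the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
-\Delta_p u&=\lambda\,|u|^{p-2}u+|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\lambda>0$. For $p=2$ this is the problem of Brezis and Nirenberg \cite{BN}.

Much of what is known requires $N\ge p^2$. Under this assumption there is a positive solution when $\lambda$ is below the first eigenvalue \cite{GP,Eg,GV}. Degiovanni and Lancelotti \cite{DL} found a nontrivial solution whenever $\lambda$ is not one of the eigenvalues $\lambda_k$ defined below. For such $\lambda$ and smooth $\Omega$, Mercuri and Perera \cite{MP} found $N/2$ pairs of solutions, extending work of Clapp and Weth \cite{CW}. When $N>p^2+p$ there are infinitely many solutions on smooth domains, by Devillanova and Solimini \cite{DS} for $p=2$ and by Cao et al.\ \cite{CPY} in general. For $N<p^2$, see Angeloni and Esposito \cite{AE} on positive solutions. In the case $p=2$, $N=3$, see also Cheikh Ali and Premoselli \cite{CP} on least energy solutions and Sun et al.\ \cite{SWY} on the ball.

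The result closest to ours needs no condition on $N$. To state it, recall the cohomological index of Fadell and Rabinowitz \cite{FR}. If $A$ is a paracompact space with a free involution, let $\omega\in H^1(A/\Z_2;\Z_2)$ be the characteristic class of the covering $A\to A/\Z_2$, in Alexander--Spanier cohomology. Then $i(A)=\sup\{m\ge1:\omega^{m-1}\ne0\}$, and $i(\emptyset)=0$. Let $\F_k$ be the class of compact symmetric subsets of $W^{1,p}_0(\Omega)\setminus\{0\}$ of index at least $k$, and set
\[
\lambda_k=\inf_{A\in\F_k}\,\max_{u\in A}\frac{\|\nabla u\|_p^p}{\|u\|_p^p},
\qquad
S=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_p^p}{\|u\|_q^p}.
\]
The $\lambda_k$ are the eigenvalues introduced by Perera \cite{Pe}, and $\lambda_k\to\infty$. The restriction to compact sets does not change them, by \cite[Theorem 2.3]{DL}. Extending a theorem of Cerami et al.\ \cite{CFS}, Perera, Squassina and Yang \cite{PSY} proved that \eqref{P} has $m$ pairs of nontrivial solutions if
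\begin{equation}\label{old}
\lambda<\lambda_{k+1}=\dots=\lambda_{k+m}<\lambda+\frac{S}{|\Omega|^{p/N}}.
\end{equation}
The length of this interval does not grow with $k$. The Weyl law for $(\lambda_k)$ (Mazurowski \cite{Ma}) does not exclude that the eigenvalues form tight clusters separated by long gaps. So it does not follow that the values of $\lambda$ covered by \eqref{old} have positive density, let alone that they contain a half-line.

Our first theorem allows intervals of any length in the plane.

\begin{theorem}\label{T1}
Let $N=2$ and $1<p<2$. Suppose that
\begin{equation}\label{new}
\lambda<\lambda_{k+1}\le\dots\le\lambda_{k+m}<\lambda+n^{p/2}\,\frac{S}{|\Omega|^{p/2}}
\end{equation}
for some integers $k\ge0$ and $m,n\ge1$. Then problem \eqref{P} has at least
\[
\frac mn-3\lceil\log_2n\rceil
\]
distinct pairs of nontrivial solutions $\pm u$ with $\|u\|_q^q\le|\Omega|\,(\lambda_{k+m}-\lambda)^{2/p}$.
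\end{theorem}

Taking $n=1$ recovers the planar case of \cite[Theorem 1.1]{PSY}, including the bifurcation from zero. Letting $n$ grow with $\lambda$ removes all reference to the spectrum.

\begin{theorem}\label{T2}
Let $N=2$ and $1<p<2$. There are $c,\lambda_*>0$, depending only on $p$ and $\Omega$, such that for every $\lambda\ge\lambda_*$ problem \eqref{P} has at least $c\,\lambda^{(2-p)/p^2}$ distinct pairs of nontrivial solutions.
\end{theorem}

This includes the resonant values of $\lambda$ and the range $\sqrt2<p<2$, where $N<p^2$. El Manouni and Perera \cite{EP} proved that the number of solutions tends to infinity with $\lambda$ when a suitable lower order term is added to the equation, and noted that this did not seem to be known for \eqref{P} itself. Theorem \ref{T2} settles that question in the plane.

Our last theorem holds in all dimensions.

\begin{theorem}\label{T3}
Let $N\ge2$ and $1<p<N$. There are $c,C,\lambda_*>0$, depending only on $N$, $p$ and $\Omega$, with the following property. For every $\Lambda\ge\lambda_*$ there is a measurable set
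\[
E\subset(\Lambda,\Lambda+C\Lambda^{1-1/p}),\qquad |E|\ge c\,\Lambda^{1-1/p},
\]
such that for each $\lambda\in E$ problem \eqref{P} has a solution with $\|u\|_q^q\ge c\,\lambda^{N/p}$.
\end{theorem}

Dividing a half-line into consecutive intervals of this form gives the following.

\begin{corollary}
For all $1<p<N$, problem \eqref{P} has a nontrivial solution for every $\lambda$ in a subset of $(0,\infty)$ of positive lower density.
\end{corollary}

We expect the number of solutions to tend to infinity with $\lambda$ in every dimension, but we do not prove this for $N\ge3$. Our counting argument needs all nontrivial solutions of the limit equation on $\R^N$ to have the same energy. Sign-changing solutions, which have larger energy, exist when $p=2$ \cite{Di} and when $N\ge4$ \cite{CL}.

The proof of Theorem \ref{T1} counts minimax levels modulo the energy of one bubble, as is done in \cite{CW,MP} below the energy of two bubbles. At higher energies, many levels could be carried by Palais--Smale sequences that converge weakly to zero, and these produce no solution. Configurations of $\nu$ bubbles depend on $3\nu$ parameters, so a dimension count bounds the number of such levels by $O(n^2)$. That is too weak for Theorem \ref{T2} when $p>4/3$. The key point is Proposition \ref{conf}, which bounds the index of these configurations in terms of the largest power of $2$ dividing $\nu$. This reduces the loss to $O(n\log n)$. Theorem \ref{T3} rests instead on the monotonicity trick of Struwe \cite{St} and a lower bound for the minimax values of the Sobolev quotient.

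\section{An abstract critical point theorem}

We will use the following properties of the index.

\begin{proposition}[\cite{FR}]\label{index}\leavevmode
\begin{enumerate}
\item[$(i_1)$] If there is an equivariant continuous map $A\to B$, then $i(A)\le i(B)$.
\item[$(i_2)$] If $A$ and $B$ are closed and invariant, then $i(A\cup B)\le i(A)+i(B)$.
\item[$(i_3)$] The suspension of a nonempty compact $A$ has index $i(A)+1$, and $i(S^{m-1})=m$.
\end{enumerate}
\end{proposition}

Let $W$ be an infinite dimensional Banach space, and let $\Nn$ be the unit sphere of a second, continuous, norm on $W$. Let $J\in C^1(W\setminus\{0\})$ be even, homogeneous of degree zero, and bounded from below. In place of a compactness condition we assume the following.
\begin{enumerate}
\item[$(U)$] For all $b\in\R$ and $\eps>0$ there is $\delta>0$ such that, if $v\in\Nn$, $J(v)\le b$ and $\|w-v\|\le\delta$, then $w\ne0$ and $\|J'(w)-J'(v)\|\le\eps$.
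\end{enumerate}
Let $\F_k$ be the class of compact symmetric subsets of $W\setminus\{0\}$ of index at least $k$, and set
\[
\mu_k=\inf_{A\in\F_k}\max_AJ,\qquad
K_\eps(\mu)=\{v\in\Nn:|J(v)-\mu|\le\eps,\ \|J'(v)\|\le\eps\}.
\]
By radial projection, it suffices to take $A\subset\Nn$ in the infimum. The next theorem is a form of the Lusternik--Schnirelmann principle.

\begin{theorem}\label{abs}
Assume $(U)$.
\begin{enumerate}
\item[(i)] If $A_j\in\F_k$, $A_j\subset\Nn$ and $\max_{A_j}J\to\mu_k$, then there are $v_j\in A_j$ with $J(v_j)\ge\mu_k$ and $J'(v_j)\to0$.
\item[(ii)] If $\mu_{k+1}=\dots=\mu_{k+m}=\mu$, then $i(K_\eps(\mu))\ge m$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The sets $A_j^+=\{v\in A_j:J(v)\ge\mu_k\}$ are compact and nonempty. If the assertion fails, there is $\eps>0$ such that $\|J'\|>2\eps$ on $A_j^+$ along a subsequence. Let $O_j=\{v\in A_j:\|J'(v)\|>2\eps\}$. A partition of unity gives a continuous map $\xi:O_j\to W$ with $\|\xi(v)\|\le1$ and $J'(v)\,\xi(v)>2\eps$. Since $J'$ is odd, we may replace $\xi$ by its odd part.

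Let $\chi:A_j\to[0,1]$ be even and continuous, equal to $1$ on $A_j^+$, and supported in $O_j$. By $(U)$ there is $\delta>0$, independent of $j$, such that $\eta(v)=v-\delta\chi(v)\,\xi(v)$ does not vanish on $A_j$ and
\[
J(\eta(v))\le J(v)-\delta\eps\chi(v).
\]
Hence $J<\mu_k$ on $\eta(A_j)$ for large $j$. This is impossible, since $\eta(A_j)\in\F_k$ by $(i_1)$.

(ii) Suppose $i(K_\eps(\mu))\le m-1$. Take $A_j\in\F_{k+m}$ in $\Nn$ with $\max_{A_j}J\to\mu$, and let $B_j$ be the closure of $A_j\setminus K_\eps(\mu)$. Then $B_j\in\F_{k+1}$ by $(i_2)$, so (i) gives $v_j\in B_j$ with $J(v_j)\to\mu$ and $J'(v_j)\to0$. But $\max\{|J-\mu|,\|J'\|\}\ge\eps$ on $B_j$.
\end{proof}

From now on $W=W^{1,p}_0(\Omega)$, with functions extended by zero, $\Nn=\{v\in W:\|v\|_q=1\}$, and
\[
J_\lambda(v)=\frac{Q_\lambda(v)}{\|v\|_q^p},\qquad Q_\lambda(v)=\|\nabla v\|_p^p-\lambda\|v\|_p^p.
\]
Since $\|v\|_p^p\le|\Omega|^{p/N}$ on $\Nn$, the functional $J_\lambda$ is bounded from below and its sublevel sets in $\Nn$ are bounded. Condition $(U)$ follows, because $f\mapsto|f|^{r-2}f$ is uniformly continuous from bounded subsets of $L^r$ to $L^{r'}$ for $1<r<\infty$. We write $\mu_k(\lambda)$ for the minimax values of $J_\lambda$. The H\"older and Sobolev inequalities give
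\begin{alignat}{2}
&0\le\mu_k(\lambda)-\mu_k(\lambda')\le|\Omega|^{p/N}(\lambda'-\lambda)&&\text{if }\lambda\le\lambda',\label{lip}\\
&S\,(1-\lambda/\lambda_k)\le\mu_k(\lambda)\le|\Omega|^{p/N}(\lambda_k-\lambda)\qquad&&\text{if }0\le\lambda<\lambda_k.\label{bounds}
\end{alignat}
In particular, $\mu_k(\lambda)\le0$ if and only if $\lambda_k\le\lambda$.

The solutions of \eqref{P} are the critical points of $\Phi(u)=\frac1pQ_\lambda(u)-\frac1q\|u\|_q^q$. If $v_j\in\Nn$, $J_\lambda(v_j)\to\mu>0$ and $J_\lambda'(v_j)\to0$, then a direct computation shows that
\begin{equation}\label{scale}
u_j=\mu^{1/(q-p)}v_j\ \text{ is bounded in }W,\qquad\Phi'(u_j)\to0,\qquad\|u_j\|_q^q=\mu^{N/p}.
\end{equation}

To pass to weak limits we use a theorem of Boccardo and Murat \cite[Theorem 2.1]{BM}. Suppose that $w_j\rightharpoonup w$ in $W^{1,p}(O)$, where $O$ is a ball, and that $-\Delta_pw_j-f_j\to0$ in $W^{-1,p'}(O)$ with $(f_j)$ bounded in $L^1(O)$. Then $\nabla w_j\to\nabla w$ a.e.\ along a subsequence. In particular, every weak limit of a sequence as in \eqref{scale} solves \eqref{P}.

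\section{Palais--Smale sequences in the plane}

Throughout this section $N=2$ and $1<p<2$, so that $q>2$. We put $\kappa=(2-p)/p=2/q$.

Let $d$ be the hyperbolic distance on $\HH=\R^2\times(0,\infty)$. For $z=(y,r)\in\HH$ set $g_zw=r^{-\kappa}w((\cdot-y)/r)$. These maps form a group of isometries of $D^{1,p}(\R^2)$ and of $L^q(\R^2)$, and $d$ is left invariant for the corresponding group law on $\HH$. Moreover, $g_zw\rightharpoonup0$ as $z$ leaves every compact subset of $\HH$. Let $U$ be the positive multiple of $(1+|x|^{p'})^{-\kappa}$ that solves
\begin{equation}\label{lim}
-\Delta_pw=|w|^{q-2}w,
\end{equation}
and let $U_z=g_zU$. Then $\|\nabla U\|_p^p=\|U\|_q^q=S^{2/p}$ (see \cite{Ta}).

Mercuri \cite{Me} recently showed by unique continuation that \eqref{lim} has no nontrivial finite energy Dirichlet solution in a half-plane. He deduced a decomposition of Palais--Smale sequences on smooth planar domains into entire solutions of \eqref{lim}. We need to identify these solutions and to allow Lipschitz boundaries, so we give the details. The matrix $DY$ in the next proof is, up to a weight, the traceless tensor used to classify positive solutions (see Serrin and Zou \cite{SZ} and Catino et al.\ \cite{CMR}). In the plane it remains regular across the nodal set.

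\begin{lemma}\label{liou}
Let $H$ be either $\R^2$ or $\{x_2>h(x_1)\}$ with $h$ Lipschitz. Suppose that $w\in D^{1,p}(\R^2)\setminus\{0\}$ vanishes a.e.\ outside $H$ and solves \eqref{lim} in $H$. Then $H=\R^2$ and $w=\pm U_z$ for some $z\in\HH$.
\end{lemma}

\begin{proof}
Every function in $D^{1,p}(\R^2)$ that vanishes outside $H$ is an admissible test function, as one sees by translating upward, cutting off and mollifying.

\emph{Step 1: $w$ is bounded.} Let $k_j=(2-2^{-j})K$ and $a_j=\int(w-k_j)_+^q$. Testing with $(w-k_{j+1})_+$ gives
\[
S\,a_{j+1}^{p/q}\le\int_{\{w>k_{j+1}\}}w^q\le2^{(j+2)q}a_j.
\]
Since $q>p$ and $a_0\to0$ as $K\to\infty$, we have $a_j\to0$ for large $K$. So $w\le2K$. The same argument applies to $-w$.

\emph{Step 2: $w$ solves \eqref{lim} in $\R^2$.} Put $X=|\nabla w|^{p-2}\nabla w$ and assume $H\ne\R^2$. For $s>0$ let $w_s=w(\cdot-se_2)$ and $H_s=\{0<x_2-h(x_1)<s\}$. Testing with $w_s-w$ and using translation invariance gives
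\[
\int\Big[\frac{|\nabla w_s|^p-|\nabla w|^p}{p}-X\cdot\nabla(w_s-w)\Big]
=\int\Big[\frac{|w_s|^q-|w|^q}{q}-|w|^{q-2}w\,(w_s-w)\Big].
\]
The integrand on the left is nonnegative by convexity, and it equals $|\nabla w|^p/p'$ on $H_s$, where $w_s=0$. The integrand on the right is at most
\[
C(|w|+|w_s|)^{q-2}|w_s-w|^2\le C\|w\|_\infty^{q-p}|w_s-w|^p.
\]
Hence $\int_{H_s}|\nabla w|^p\le Cs^p$.

Now let $\varphi\in C_c^\infty(\R^2)$ and test with $\varphi\chi_s$, where $\chi_s=\min\{1,(x_2-h(x_1))_+/s\}$. By the H\"older inequality,
\[
\Big|\int\varphi\,X\cdot\nabla\chi_s\Big|\le Cs^{-1}s^{p-1}s^{1/p}\to0\quad\text{as }s\to0,
\]
because $p+1/p>2$. In the limit we obtain \eqref{lim} in $\R^2$. Since $U_z$ has no zeros, it only remains to show that $w=\pm U_z$.

\emph{Step 3: a differential identity.} A bounded solution of $-\Delta_pw=f$ with $f$ bounded is $C^1$ \cite{To}, and $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{\rm loc}$ (\cite[Theorem 1.1]{ACF}; see also \cite{CM}). Thus $X\in W^{1,2}_{\rm loc}$. Since $\nabla w=|X|^{p'-2}X$ and $p'>2$, also $w\in W^{2,2}_{\rm loc}$. The product and chain rules then show that the symmetric matrix field
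\[
T=X\otimes\nabla w-\Big(\frac{|\nabla w|^p}{p}-\frac{|w|^q}{q}\Big)I\in L^1(\R^2)
\]
is divergence free. Equivalently, the rows of $(\tr T)I-T$ are curl free. So $(\tr T)I-T=DZ$ for some $Z\in C^1(\R^2,\R^2)$. Since $DZ\in L^1$, the Sobolev inequality allows us to add a constant to $Z$ so that $Z\in L^2(\R^2)$. As $1/q+1/p'=1/2$,
\[
Y:=Z+\kappa wX\in L^2(\R^2)\cap W^{1,2}_{\rm loc}(\R^2).
\]
For a scalar function $g$ we have
\begin{equation}\label{DY}
B:=DY=\kappa w\,DX-(1-\kappa)\,X\otimes\nabla w+gI.
\end{equation}
Moreover $\tr B=0$, because $\tr T=\kappa(|w|^q-|\nabla w|^p)=-\kappa\divg(wX)$.

Almost everywhere on $\{\nabla w=0\}$ we have $DX=0$, and therefore $B=0$. At almost every other point, use an orthonormal basis whose first vector is $\nabla w/|\nabla w|$. In this basis $\partial_2X_1=(p-1)\,\partial_1X_2$, so $B_{12}=(p-1)B_{21}$ and
\[
-\det B=B_{11}^2+(p-1)B_{21}^2\ge\frac{p-1}{2}\,|B|^2.
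\]
The Jacobian is a divergence. So for $\zeta\in C_c^\infty(\R^2)$,
\[
\frac{p-1}{2}\int\zeta^2|DY|^2\le-\int\zeta^2\det DY\le2\int|\zeta|\,|\nabla\zeta|\,|Y|\,|DY|.
\]
Thus $\int\zeta^2|DY|^2\le C\|\nabla\zeta\|_\infty^2\|Y\|_2^2$. Taking cutoffs of larger and larger balls gives $B=0$.

\emph{Step 4: conclusion.} Changing the sign of $w$ if necessary, let $G$ be a nonempty component of $\{w>0\}$, and set $v=w^{-1/\kappa}$ on $G$. Since $(1+\kappa)(p-1)=1-\kappa$,
\[
V:=|\nabla v|^{p-2}\nabla v=-\kappa^{1-p}w^{1-1/\kappa}X.
\]
By \eqref{DY} and $B=0$, we have $DV=\alpha I$ for a scalar function $\alpha$. In the sense of distributions $\partial_2\alpha=\partial_1\partial_2V_1=0$, and likewise $\partial_1\alpha=0$. So $\alpha$ and $V-\alpha x$ are constant on $G$. Hence $v$ is either affine or of the form $a+b\,|x-y|^{p'}$ on $G$. As $v\to\infty$ at every point of $\partial G$, we must have $G=\R^2$. Since $v>0$ and $w\in L^q$, the second form occurs, with $a,b>0$. Thus $w$ is a positive multiple of some $U_z$, and \eqref{lim} forces the multiple to be $1$.
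\end{proof}

\begin{proposition}\label{dec}
Let $(u_j)$ be bounded in $W$ with $\Phi'(u_j)\to0$. Then, along a subsequence, $u_j$ converges weakly to a solution $u$ of \eqref{P}, and there are an integer $\nu\ge0$, signs $s_l=\pm1$ and points $z_j^l\in\HH$, $1\le l\le\nu$, such that $d(z_j^l,z_j^{l'})\to\infty$ for $l\ne l'$ and
\[
\Big\|u_j-u-\sum_{l=1}^\nu s_lU_{z_j^l}\Big\|_q\to0,\qquad
\|u_j\|_q^q\to\|u\|_q^q+\nu S^{2/p}.
\]
\end{proposition}

\begin{proof}
We may assume $u_j\rightharpoonup u$, and then $u$ solves \eqref{P}. Apply the profile decomposition of Solimini \cite[Theorem 2]{So} to $(u_j-u)$, which is weakly null in $D^{1,p}(\R^2)$. Along a subsequence, it gives at most countably many nonzero $w^l\in D^{1,p}(\R^2)$ and sequences $(z_j^l)_j$ that leave every compact subset of $\HH$, such that $d(z_j^l,z_j^{l'})\to\infty$ for $l\ne l'$ and
\[
g_{z_j^l}^{-1}u_j\rightharpoonup w^l,\qquad
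\sum_l\|\nabla w^l\|_p^p<\infty,\qquad
\lim_{L\to\infty}\limsup_{j\to\infty}\Big\|u_j-u-\sum_{l\le L}g_{z_j^l}w^l\Big\|_q=0.
\]

Fix $l$ and write $z_j^l=(y_j,r_j)$. The function $w_j=g_{z_j^l}^{-1}u_j$ vanishes outside $\Omega_j=(\Omega-y_j)/r_j$. Since $w^l\ne0$, no subsequence of $(\Omega_j)$ can have measure tending to zero or leave every compact set. Hence $r_j\to0$.

If $\operatorname{dist}(0,\partial\Omega_j)\to\infty$, then the $\Omega_j$ exhaust $H=\R^2$. Otherwise, along a subsequence, this distance is bounded and $y_j$ tends to a point of $\partial\Omega$. In a Lipschitz chart at that point, $\Omega_j$ agrees on larger and larger balls with the epigraph of a function $h_j$. The $h_j$ are uniformly Lipschitz, and a subsequence converges locally uniformly. In this case let $H$ be the epigraph of the limit.

In both cases $w^l=0$ a.e.\ outside $H$. For every ball $O$ with closure in $H$,
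\[
-\Delta_pw_j-\lambda r_j^p|w_j|^{p-2}w_j-|w_j|^{q-2}w_j\to0\quad\text{in }W^{-1,p'}(O).
\]
By \cite{BM}, $w^l$ solves \eqref{lim} in $H$. Lemma \ref{liou} gives $w^l=\pm U_z$. Moving $z_j^l$ by a bounded distance, we may assume $w^l=\pm U$. In particular there are only finitely many profiles. The last assertion follows, since the sequences $(z_j^l)_j$ diverge from one another and from every fixed point.
\end{proof}

We now estimate the index of the set of functions close to a sum of $\nu$ bubbles. Describing such functions by configurations of points goes back to Bahri and Coron \cite{BC}. For $u\in L^q(\R^2)$ define a continuous function on $\HH$ by
\[
\phi_u(z)=\|U\|_q^{-q}\int u\,U_z^{q-1}.
\]
Then $|\phi_u|\le\|u\|_q/\|U\|_q$. The number $\phi_{U_{z'}}(z)$ is positive, equals $1$ for $z=z'$, and tends to $0$ as $d(z,z')\to\infty$. Given $\nu\ge1$, fix $R$ such that $\phi_{U_{z'}}(z)<1/(8\nu)$ whenever $d(z,z')\ge R$. Let $\V_\nu$ be the set of $u\in W$ for which there are signs $s_l$ and points $z_l\in\HH$ with
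\begin{equation}\label{near}
\Big\|u-\sum_{l=1}^\nu s_lU_{z_l}\Big\|_q<\frac18\|U\|_q,\qquad d(z_l,z_{l'})>10R\quad(l\ne l').
\end{equation}

\begin{proposition}\label{conf}
Let $t(\nu)$ be the largest power of $2$ that divides $\nu$. Then $0\notin\V_\nu$ and
\[
i(\V_\nu)\le3\,t(\nu).
\]
\end{proposition}

\begin{proof}
Let $C_\nu$ be the space of $\nu$-element subsets of $\R^3$ in which each point carries a sign. Reversing all the signs is a free involution. The quotient is a $3\nu$-dimensional manifold with no compact component, so its cohomology vanishes in degrees $\ge3\nu$. Thus
\begin{equation}\label{dim}
i(C_\nu)\le3\nu\quad\text{for all }\nu\ge1.
\end{equation}

We first construct an equivariant map $\V_\nu\to C_\nu$. Let $u$ satisfy \eqref{near}, and let $D_l$ be the hyperbolic ball of radius $R$ about $z_l$. Then
\[
|\phi_u|<\tfrac14\ \text{ outside }\textstyle\bigcup_lD_l,\qquad
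s_l\phi_u>-\tfrac14\ \text{ on }D_l,\qquad
s_l\phi_u(z_l)>\tfrac34.
\]
In particular $u\ne0$. On the set $\{|\phi_u|>1/2\}$, the condition $d(z,z')<4R$ defines an equivalence relation. It has exactly $\nu$ classes, one in each $D_l$, and $\phi_u$ has the sign $s_l$ on the class in $D_l$. To each class we assign this sign and the Euclidean center of mass of the class for the density $|\phi_u|-1/2$. The $D_l$ are disjoint Euclidean balls, so these centers are distinct. The resulting element of $C_\nu$ depends only on $u$, and replacing $u$ by $-u$ reverses its signs. It depends continuously on $u$, because the same $s_l$ and $z_l$ satisfy \eqref{near} for all nearby functions. So $i(\V_\nu)\le i(C_\nu)$.

Next let $t=t(\nu)$, and let $\widetilde C$ be the space of elements of $C_\nu$ together with a choice of $t$ of their points. The map $\widetilde C/\Z_2\to C_\nu/\Z_2$ is a covering with $\binom\nu t$ sheets. This number is odd, because $(1+x)^\nu\equiv(1+x^t)^{\nu/t}$ modulo $2$ and $\nu/t$ is odd. Pullback followed by the transfer homomorphism is multiplication by the number of sheets, so the covering induces an injection in cohomology with $\Z_2$ coefficients. Hence $i(C_\nu)=i(\widetilde C)$. Keeping only the chosen points is an equivariant map $\widetilde C\to C_t$, so $i(\widetilde C)\le i(C_t)\le3t$ by \eqref{dim}.
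\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Set $\bar\mu=|\Omega|^{p/2}(\lambda_{k+m}-\lambda)$. By \eqref{bounds} and \eqref{new},
\[
0<\mu_{k+1}(\lambda)\le\dots\le\mu_{k+m}(\lambda)\le\bar\mu,\qquad\bar\mu^{2/p}<nS^{2/p}.
\]
Let $M$ be the number of pairs of nontrivial solutions with $\|u\|_q^q\le\bar\mu^{2/p}$. We may assume that $M$ is finite. For $0<\mu\le\bar\mu$, let $\Sigma_\mu$ be the set of nontrivial solutions $u$ such that
\[
\mu^{2/p}=\|u\|_q^q+\nu S^{2/p}\quad\text{for some }\nu\in\{0,\dots,n-1\},
\]
and let $M_\mu\le M$ be the number of pairs in $\Sigma_\mu$. Each solution belongs to $\Sigma_\mu$ for at most $n$ values of $\mu$, so $\sum_\mu M_\mu\le nM$.

Fix $\mu$, and choose pairwise disjoint closed balls in $L^p(\Omega)$, all of the same radius, centered at the points of $\Sigma_\mu\cup\{0\}$. We claim that for small $\eps$ and every $v\in K_\eps(\mu)$, the function $\mu^{1/(q-p)}v$ satisfies one of the following:
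\begin{enumerate}
\item[(a)] it lies in the ball about a point of $\Sigma_\mu$;
\item[(b)] it lies in the ball about $0$ and in $\V_\nu$, where $\mu^{2/p}=\nu S^{2/p}$ and $\nu\in\{1,\dots,n-1\}$.
\end{enumerate}
Otherwise there are $v_j\in K_{1/j}(\mu)$ for which both fail. Apply Proposition \ref{dec} to the sequence $(u_j)$ in \eqref{scale}. Along a subsequence, $u_j\to u$ in $L^p(\Omega)$ and $\mu^{2/p}=\|u\|_q^q+\nu S^{2/p}$, which forces $\nu<n$. If $u\ne0$, then (a) holds for large $j$. If $u=0$, then (b) holds for large $j$. This proves the claim.

Thus $K_\eps(\mu)$ is a union of closed symmetric sets, one for each pair in $\Sigma_\mu$ and one for case (b). Each set of the first kind has an odd continuous map to $S^0$. So Propositions \ref{index} and \ref{conf} give
\[
i(K_\eps(\mu))\le
\begin{cases}
M_\mu+3\,t(\nu)&\text{if }\mu^{2/p}=\nu S^{2/p}\text{ with }\nu\in\{1,\dots,n-1\},\\
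M_\mu&\text{otherwise.}
\end{cases}
\]
By Theorem \ref{abs}(ii), this bounds the number of times $\mu$ occurs among $\mu_{k+1}(\lambda),\dots,\mu_{k+m}(\lambda)$. Summing over $\mu$,
\[
m\le nM+3\sum_{\nu=1}^{n-1}t(\nu).
\]
There are $\lceil\log_2n\rceil$ powers $2^a\le n-1$, and each of them equals $t(\nu)$ for at most $n/2^a$ values of $\nu<n$. Hence $m\le nM+3n\lceil\log_2n\rceil$.
\end{proof}

The next lemma holds in every dimension. It creates new minimax levels by packing small balls into a thin layer at the boundary. Packing arguments of this type, due to Gromov, underlie the Weyl law in \cite{Ma}. From here on $c$ and $C$ denote positive constants that depend only on $N$, $p$ and $\Omega$, and $s^+=\max\{s,0\}$.

\begin{lemma}\label{layer}
For every sufficiently large $\Lambda$ there are $\Lambda'\in(\Lambda,\Lambda+C\Lambda^{1-1/p})$ and an integer $m\ge c\,\Lambda^{(N-1)/p}$ such that $\mu_m(\Lambda')\le0$ and
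\[
\mu_{k+m}(\Lambda')\le\frac{\Lambda'}{\Lambda}\,\mu_k(\Lambda)^+\quad\text{for all }k\ge1.
\]
\end{lemma}

\begin{proof}
Choose coordinates such that $0\in\partial\Omega$ and $\Omega$ agrees with $\{x_N>h(x')\}$ in an open neighborhood $O$ of $0$, where $h$ is Lipschitz. Fix $\zeta\in C_c^\infty(O)$ with $\zeta\ge0$ and $\zeta=1$ near $0$. For small $s>0$, the map $\Theta(x)=x+s\,\zeta(x)\,e_N$ is a diffeomorphism of $\R^N$ with $\Theta(\Omega)\subset\Omega$ and $|D\Theta-I|\le Cs$. Put $Pu=u\circ\Theta^{-1}$. Then $P$ maps $W$ into $W$. There is $\tau=1+Cs$ such that each of $\|\nabla Pu\|_p^p$, $\|Pu\|_p^p$ and $\|Pu\|_q^p$ lies between $\tau^{-1}$ and $\tau$ times the same quantity for $u$.

All the functions $Pu$ vanish on a layer $\{|x'|<r,\ 0<x_N-h(x')<s\}\subset\Omega$, with $r>0$ independent of $s$. This layer contains $m\ge c\,s^{1-N}$ disjoint balls of radius $bs$, where $b>0$ depends only on the Lipschitz constant of $h$. Choose $s$ so that the first Dirichlet eigenvalue of $-\Delta_p$ on these balls is $\Lambda$. By scaling, $s$ is a constant multiple of $\Lambda^{-1/p}$. Let $\varphi_1,\dots,\varphi_m$ be first eigenfunctions of the balls, and put $\Lambda'=\tau^2\Lambda$. Then $\Lambda'$ and $m$ satisfy the stated bounds. Since $Q_{\Lambda'}\le0$ on the span of the $\varphi_l$, we have $\mu_m(\Lambda')\le0$.

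For $A\in\F_k$ let
\[
A'=\Big\{a_0Pu+\sum_{l=1}^ma_l\varphi_l:\ u\in A,\ a_0\ge0,\ \sum_{l=0}^m|a_l|=1\Big\}.
\]
This set does not contain $0$, and it is an odd continuous image of the $m$-fold suspension of $A$. So $A'\in\F_{k+m}$. The summands in an element $w$ of $A'$ are nonzero on disjoint sets, so
\[
Q_{\Lambda'}(w)\le a_0^p\,Q_{\Lambda'}(Pu)\le\tau a_0^p\,Q_\Lambda(u),\qquad
\|w\|_q^p\ge\tau^{-1}a_0^p\,\|u\|_q^p.
\]
Hence $J_{\Lambda'}(w)\le\tau^2J_\Lambda(u)^+$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\lambda$ be large and choose $k$ with $\lambda_k\le\lambda<\lambda_{k+1}$. Then $\mu_k(\lambda)\le0$. Lemma \ref{layer} with $\Lambda=\lambda$ gives $m\ge c\,\lambda^{1/p}$ such that $\mu_{k+m}(\Lambda')\le0$. Therefore
\[
\lambda_{k+m}\le\Lambda'<\lambda+C\lambda^{1-1/p}.
\]
So \eqref{new} holds for some $n\le C\lambda^{2(p-1)/p^2}$. By Theorem \ref{T1}, the number of pairs of nontrivial solutions is at least
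\[
c\,\lambda^{1/p-2(p-1)/p^2}-C\log\lambda=c\,\lambda^{(2-p)/p^2}-C\log\lambda.
\]
Since $p<2$, the first term dominates for large $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $N\ge2$ and $1<p<N$ are arbitrary. We first use the monotonicity trick to keep a weak limit away from zero.

\begin{lemma}\label{mono}
If $\mu_k(\lambda)>0$ and $\mu_k$ is differentiable at $\lambda$, then \eqref{P} has a solution with
\[
\|u\|_p^p\ge-\mu_k'(\lambda)\,\mu_k(\lambda)^{(N-p)/p}.
\]
\end{lemma}

\begin{proof}
Let $h_j\searrow0$, and take $A_j\in\F_k$ in $\Nn$ with $\max_{A_j}J_{\lambda+h_j}\le\mu_k(\lambda+h_j)+h_j^2$. Then $\max_{A_j}J_\lambda\to\mu_k(\lambda)$. Theorem \ref{abs}(i) gives $v_j\in A_j$ with $J_\lambda(v_j)\ge\mu_k(\lambda)$ and $J_\lambda'(v_j)\to0$. Now
\[
h_j\|v_j\|_p^p=J_\lambda(v_j)-J_{\lambda+h_j}(v_j)\ge\mu_k(\lambda)-\mu_k(\lambda+h_j)-h_j^2,
\]
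so $\liminf\|v_j\|_p^p\ge-\mu_k'(\lambda)$. A subsequence of the sequence $(u_j)$ in \eqref{scale} converges weakly in $W$, and strongly in $L^p(\Omega)$, to a solution. This solution satisfies the stated bound, since $p/(q-p)=(N-p)/p$.
\end{proof}

Next we prove a nonlinear analog of the Cwikel--Lieb--Rozenblum inequality. The first half of the proof is a refined Sobolev inequality, obtained by the method of Hedberg \cite{He}. The second half uses soft thresholding, as in nonlinear approximation.

\begin{lemma}\label{clr}
We have $\mu_k(0)\ge c\,k^{p/N}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $A\in\F_k$ with $A\subset\Nn$, and let $\mu=\max_{v\in A}\|\nabla v\|_p^p$. For a dyadic cube $D$ put $c_D(v)=|D|^{1/q-1}\int_Dv$, and let $\gamma(v)=\sup_D|c_D(v)|$. Write $\mathsf M$ for the Hardy--Littlewood maximal operator over cubes.

Apply the Poincar\'e inequality along the chain of dyadic cubes that shrink to $x$. For a.e.\ $x$ and every $\ell\in2^{\Z}$ this gives
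\[
|v(x)|\le C\ell\,\mathsf M|\nabla v|(x)+\gamma(v)\,\ell^{-N/q}.
\]
Optimizing in $\ell$, we get $|v|\le C\gamma(v)^{p/N}(\mathsf M|\nabla v|)^{p/q}$. By the maximal inequality, $1\le C\gamma(v)^{pq/N}\mu$ for $v\in A$. So $\gamma>\eps$ on $A$, where $\eps^q=c\,\mu^{-N/p}$.

If $|c_D(v)|>\eps$, then $|D|^{-1}<(\mathsf Mv(x)/\eps)^q$ for all $x\in D$. Summing a geometric series, we find that the number of such cubes is
\[
\int\sum_{D\ni x,\ |c_D(v)|>\eps}|D|^{-1}\,dx\le2\eps^{-q}\int(\mathsf Mv)^q\le C\mu^{N/p}.
\]
Let $r$ be the integer part of the right-hand side.

Only finitely many cubes satisfy $|c_D(v)|>\eps$ for some $v\in A$. Indeed, such a cube meets $\Omega$. It cannot be too large, since $|c_D(v)|\le|D|^{1/q-1}\|v\|_1$. It cannot be too small, since $|c_D(v)|\le\|v\|_{L^q(D)}$ and $A$ is compact. Therefore
\[
v\longmapsto\big(\sgn c_D(v)\,(|c_D(v)|-\eps)^+\big)_D
\]
is an odd continuous map from $A$ to a finite dimensional space. Its values are nonzero and have at most $r$ nonzero coordinates. Normalizing in $\ell^1$, we obtain an odd continuous map from $A$ to the $(r-1)$-skeleton of the boundary of a cross-polytope. This complex has index at most $r$ for dimensional reasons. So $k\le r\le C\mu^{N/p}$.
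\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Lambda$ be large, and take $\Lambda'\le2\Lambda$ and $m$ from Lemma \ref{layer}. By Lemma \ref{clr} and \eqref{lip}, there is a positive integer $K\le C\Lambda^{N/p}$ such that $\mu_k\ge\Lambda$ on $[\Lambda,\Lambda']$ for all $k>K$. For a constant $L\ge1$ to be chosen, let
\[
f(s)=\begin{cases}
1,&s\le e^{-L}\Lambda,\\
L^{-1}\log(\Lambda/s),&e^{-L}\Lambda\le s\le\Lambda,\\
0,&s\ge\Lambda,
\end{cases}
\qquad F(\lambda)=\sum_{k\ge1}f(\mu_k(\lambda)).
\]
On $[\Lambda,\Lambda']$, only the terms with $k\le K$ can be nonzero. The function $f$ is nonnegative and nonincreasing, and $f(s^+\Lambda'/\Lambda)\ge f(s)-L^{-1}\log(\Lambda'/\Lambda)$ for all $s$. So Lemma \ref{layer} gives
\[
F(\Lambda')\ge m+\sum_{k=1}^Kf(\mu_{k+m}(\Lambda'))\ge m+F(\Lambda)-\frac KL\log\frac{\Lambda'}{\Lambda}.
\]
Here $K\log(\Lambda'/\Lambda)\le C\Lambda^{(N-1)/p}\le Cm$. We can therefore fix $L$, independently of $\Lambda$, so that $F(\Lambda')-F(\Lambda)\ge m/2$. Then for some $k\le K$,
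\[
f(\mu_k(\Lambda'))-f(\mu_k(\Lambda))\ge\frac{m}{2K}\ge c\,\Lambda^{-1/p}.
\]

Put $\psi=\max\{\mu_k,e^{-L}\Lambda\}$. Since $f\circ\mu_k=f\circ\psi$ and $f$ is Lipschitz with constant $e^L/\Lambda$,
\[
\psi(\Lambda)-\psi(\Lambda')\ge c\,\Lambda^{1-1/p}.
\]
By \eqref{lip}, $\psi$ is Lipschitz with $0\le-\psi'\le|\Omega|^{p/N}$ a.e. For $\theta>0$, let $E$ be the set of $\lambda\in(\Lambda,\Lambda')$ at which $\psi'(\lambda)$ exists and is at most $-\theta$. Then
\[
c\,\Lambda^{1-1/p}\le|\Omega|^{p/N}|E|+\theta\,(\Lambda'-\Lambda)\le|\Omega|^{p/N}|E|+C\theta\,\Lambda^{1-1/p}.
\]
Fixing $\theta$ small, independently of $\Lambda$, we obtain $|E|\ge c\,\Lambda^{1-1/p}$.

A point $\lambda\in E$ is not a minimum point of $\psi$. So $\mu_k(\lambda)>e^{-L}\Lambda$ and $\mu_k'(\lambda)=\psi'(\lambda)\le-\theta$. Lemma \ref{mono} now gives a solution of \eqref{P} with $\|u\|_p^p\ge c\,\lambda^{(N-p)/p}$. By the H\"older inequality, $\|u\|_q^q\ge c\,\lambda^{N/p}$.
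\end{proof}

\end{document}
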